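\documentclass[10pt, a4paper, reqno, english]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand\QQ{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kb}{{\overline k}}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\LGr}{LGr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\nr}{nr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}

\setcounter{tocdepth}{1}

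\title[Rationally connected threefolds over $C_1$ fields]{Anticanonical systems and rational points on threefolds over $C_1$ fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $k$ be a $C_1$ field of characteristic 0 that admits normic forms of every degree. We prove that a normal projective rationally connected threefold over $k$ has a rational point as soon as it has five linearly independent anticanonical sections. There is no hypothesis on the Gorenstein index, the Picard rank or the class group. In particular, every Fano threefold with canonical Gorenstein singularities has a rational point, and so does every log terminal Fano variety of dimension $n$ whose anticanonical class is $n-2$ times a Cartier class.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A field is $C_1$ if every form of degree $d$ in more than $d$ variables over it has a nontrivial zero \cite{Lan52}. The following conjecture of Lang, Manin and Koll\'ar predicts that this condition on hypersurfaces controls a much larger class of varieties.

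\begin{conjecture}\label{conj}
Over a $C_1$ field, smooth proper separably rationally connected varieties have rational points.
\end{conjecture}

For particular fields it has been proven by methods specific to the field, for example for finite fields \cite{Esn03} and for function fields of curves \cite{GHS03,dJS03}. Over an arbitrary $C_1$ field it is known for curves and surfaces \cite{CT87}.

Pieropan \cite[Theorem 1.3]{Pie22} reduced the conjecture in characteristic 0 to terminal $\QQ$-factorial Fano varieties of Picard rank 1, and then went through the available classifications in dimension 3. Among Gorenstein threefolds, \cite[Theorem 1.8]{Pie22} leaves open the prime ones of genus $6,\dots,10$ and prime ones whose anticanonical system has a movable decomposition. Non-Gorenstein threefolds are not classified, and are treated there only under restrictions on the index or on the singularities.

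In this paper we treat Gorenstein and non-Gorenstein threefolds together, with no classification of the singular ones. As in \cite[Theorem 1.8]{Pie22}, we assume that the field admits normic forms of every degree, that is, an anisotropic form of degree $d$ in $d$ variables for every $d$. This holds if the field has extensions of every degree, for instance for $\QQ_p^{\nr}$.

\subsection{Results}
Let $k$ be a $C_1$ field of characteristic 0 that admits normic forms of every degree.

\begin{theorem}\label{thm:main}
Let $X$ be a normal projective rationally connected threefold over $k$. If $h^0(X,-K_X)\geq5$, then $X(k)\neq\emptyset$.
\end{theorem}

The next statement removes all the exceptions from \cite[Theorem 1.8]{Pie22}, together with the hypotheses that the threefold is terminal, $\QQ$-factorial and of Picard rank 1.

\begin{theorem}\label{thm:gorenstein}
Every Fano threefold with canonical Gorenstein singularities over $k$ has a $k$-point.
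\end{theorem}

Terminal Fano varieties of dimension $n$ and index $>n-2$ have $k$-points by \cite[Theorem 1.7]{Pie22}. We reach the next value of the index.

\begin{cor}\label{cor:mukai}
Let $X$ be a log terminal Fano variety of dimension $n\geq3$ over $k$ such that $-K_X\sim(n-2)H$ for a Cartier divisor $H$. Then $X(k)\neq\emptyset$.
\end{cor}

We do not prove Conjecture \ref{conj}, even in dimension 3. What remains of that case over $k$ is the following.

\begin{cor}\label{cor:remaining}
A smooth projective rationally connected threefold over $k$ without $k$-points is birational to a non-Gorenstein terminal $\QQ$-factorial Fano threefold $X$ of Picard rank 1 such that either
\begin{enumerate}[label=(\roman*)]
\item $h^0(X,-K_X)\leq1$, or
\item $h^0(X,-K_X)\in\{3,4\}$ and $|-K_X|$ defines a rational fibration in curves of genus 1.
\end{enumerate}
\end{cor}

\subsection{Method and earlier work}
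We argue by contradiction. By the results of Hogadi and Xu \cite{HX09}, a threefold without rational points has no small movable linear system and no very singular anticanonical divisor defined over $k$. Alexeev's Minimal Model Program for linear systems \cite{Ale94} then turns every anticanonical subsystem with at least five sections into a Gorenstein Fano model. Imposing base curves lowers the genus of this model. The models have canonical singularities and arbitrary class group, so this generality is needed even if one starts from a terminal threefold of Picard rank 1.

In genus at most 10 we study a K3 hyperplane section. If it is Brill--Noether special, we take an extremal decomposition of the polarization, as in \cite{GL87,JK04}, and bound its Galois orbit by the Hodge index theorem. If it is Brill--Noether general, we use Mukai's models \cite{Muk02}. We extend them from the surface to the threefold by a deformation argument of the kind used in \cite{BKM25}.

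In larger genus we use that a Fano threefold without rational points is K-polystable, by Zhuang's criterion \cite{Zhu21}. The volume bounds of \cite{Liu18,LX19} and the Miyaoka--Yau inequality then leave at most nine non-Gorenstein points, all of the simplest type. This allows us to return to small genus. For the rationality of smooth Fano threefolds over nonclosed fields we refer to \cite{KP23}.

Section \ref{sec:models} constructs the Gorenstein models. Section \ref{sec:linear} finds points on linear sections of homogeneous varieties. Sections \ref{sec:small} and \ref{sec:large} treat small and large genus. The results above are proven in Section \ref{sec:proofs}.

\section{Notation and basic properties}\label{sec:notation}

Throughout, $k$ is a $C_1$ field of characteristic 0 that admits normic forms of every degree, and $\kb$ is an algebraic closure. Varieties, divisors and linear systems are defined over $k$ unless stated otherwise. Picard rank and $\QQ$-factoriality are taken over $k$, and the Minimal Model Program is run over $k$, as in \cite[\S3]{Pie22}. Log terminal Fano varieties are rationally connected \cite{Zha06}.

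A \emph{Gorenstein Fano threefold} is a projective threefold $V$ with canonical singularities such that $H=-K_V$ is Cartier and ample. Its genus $g\geq 2$ satisfies $H^3=2g-2$ and $h^0(H)=g+2$.

We use the following facts.
\begin{enumerate}[label=(F\arabic*), ref=(F\arabic*)]
\item\label{F:ci} A system of weighted homogeneous equations over $k$ has a nontrivial solution if the sum of the degrees is smaller than the sum of the weights \cite[Theorem IV.6.7]{Kol96}.
\item\label{F:cd} Finite extensions of $k$ have trivial Brauer group, and homogeneous spaces of connected linear groups over $k$ have $k$-points \cite[\S\S II.3, III.2]{Ser02}. In particular, a Galois invariant linear system is defined over $k$.
\item\label{F:surf} Proper rationally connected $k$-varieties of dimension $\leq2$ have $k$-points \cite[Proposition 2]{CT87}.
\item\label{F:HX} Let $f$ be a proper dominant morphism with log terminal target and rationally connected generic fiber. Then the fiber over a $k$-point contains a rationally connected $k$-subvariety \cite[Theorems 1.2, 1.3]{HX09}. So it has a $k$-point if its dimension is at most 2.
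\end{enumerate}

\begin{defin}
A normal projective rationally connected threefold is \emph{pointless} if its smooth projective models have no $k$-points.
\end{defin}

This does not depend on the smooth model, by the Lang--Nishimura lemma. A normal projective rationally connected threefold without $k$-points is pointless. By \ref{F:HX} the converse holds for log terminal threefolds. By \ref{F:surf} and \ref{F:HX}, a pointless threefold is not birational to a log terminal Mori fiber space with base of positive dimension.

\begin{lemma}\label{lem:klt}
Let $X$ be a pointless log terminal Fano threefold and $\Delta$ an effective $\QQ$-divisor. If $-(K_X+\Delta)$ is ample, then $(X,\Delta)$ is klt. If $\Delta\sim_\QQ-K_X$, then $(X,\Delta)$ is log canonical.
\end{lemma}
\begin{proof}
Suppose that the first assertion fails, and let $c\leq1$ be the log canonical threshold of $\Delta$. The divisor $-(K_X+c\Delta)$ is ample, so $(X_\kb,c\Delta)$ has a unique minimal log canonical center \cite[Theorem 6.6]{Amb03}. It is defined over $k$ and is of Fano type by subadjunction \cite{FG12}. Hence it is rationally connected and has a $k$-point by \ref{F:surf}, a contradiction. For the second assertion apply the first to $(1-\varepsilon)\Delta$.
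\end{proof}

We call a linear system \emph{movable} if it has positive dimension and no fixed components.

\begin{lemma}\label{lem:movable}
Let $\mathcal M$ be a movable linear system on a pointless threefold $X$. Let $X'\to X$ be a resolution on which its strict transform $M'$ is base point free. Then $K_{X'}+M'$ is pseudoeffective. In particular:
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{item:nofixed} every subsystem of $|-K_X|$ of positive dimension is movable;
\item\label{item:degree} if $X$ is a Gorenstein Fano threefold of genus $g$, then $\mathcal M\cdot H^2\geq2g-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Otherwise a $(K_{X'}+M')$-Minimal Model Program ends with a log terminal Mori fiber space $X''$ \cite{BCHM10}. Its base is a point. A general member of $\mathcal M$ gives a nonzero integral divisor $M''$ on $X''$ with $-(K_{X''}+M'')$ ample. This contradicts Lemma \ref{lem:klt}. Both consequences follow by pushing forward to $X$; for \ref{item:nofixed} apply the result to the movable part.
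\end{proof}

\section{Gorenstein models}\label{sec:models}

We need one remark on varieties of minimal degree. If $W\subseteq\PP^n_k$ is such a variety, of dimension $\geq2$ and degree $\geq3$, then $W_\kb$ is a rational normal scroll or (a cone over) the Veronese surface. The ruling of the scroll, respectively the system of (cones over) conics, is Galois invariant. Hence
\begin{equation}\label{eq:mindeg}
\text{$W$ has a movable linear system whose members have degree $<\deg W$.}
\end{equation}

\begin{prop}\label{prop:model}
Let $X$ be a pointless threefold and $U\subseteq H^0(X,-K_X)$ a subspace of dimension $\geq2$. Then there is a birational contraction $Y\dashrightarrow X$ such that $Y$ is terminal, Gorenstein and $\QQ$-factorial, $-K_Y$ is nef, and
\[U\subseteq H^0(Y,-K_Y)\subseteq H^0(X,-K_X).\]
Moreover, the following hold.
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{item:big} If $-K_Y$ is not big, then either $h^0(-K_Y)=2$, or $h^0(-K_Y)\in\{3,4\}$ and $|-K_Y|$ defines a fibration in curves of genus 1.
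\item\label{item:Z} Assume that $X$ has canonical Gorenstein singularities and that $U$ vanishes on $Z$, where $Z$ is a reduced curve or a singular closed point of $X$. Then $Y$ can be chosen so that $H^0(Y,-K_Y)$ vanishes on $Z$.
\end{enumerate}
\end{prop}
\begin{proof}
The system $\mathcal M$ defined by $U$ is movable by Lemma \ref{lem:movable}. Let $X'\to X$ and $M'$ be as in that lemma. Then $K_{X'}+M'\sim E$ for an exceptional divisor $E$. As $E$ is pseudoeffective, log abundance \cite{KMM94} gives $E\sim_\QQ E'\geq0$. Pushing forward shows that $E'$ is exceptional, so $E=E'\geq 0$.

Run a $(K_{X'}+\mathcal M)$-Minimal Model Program. It contracts exactly the components of $E$, and ends with a terminal pair $(Y,\mathcal M_Y)$ such that $\mathcal M_Y\subseteq|-K_Y|$. The base locus of a terminal pair consists of finitely many smooth points \cite[Lemma 1.22]{Ale94}. So $-K_Y$ is Cartier and nef. The map $Y\dashrightarrow X$ extracts no divisor, which gives the inclusion of spaces of sections.

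\ref{item:big} If $(-K_Y)^3=0$, there are no base points. Let $f:Y\to W$ be the Stein factorization of the anticanonical morphism, with $-K_Y=f^*A$. If $W$ is a curve, then $W\cong\PP^1_k$, and Lemma \ref{lem:movable} applied to the fibers gives $\deg A=1$.

Suppose that $W$ is a surface. The general fiber has genus 1 by adjunction. A general $C\in|A|$ is dominated by the K3 surface $f^{-1}(C)$, so it is rational. Hence $A$ embeds $W$ as a surface of minimal degree $h^0(-K_Y)-2$. If this degree is at least 3, pull back the system of \eqref{eq:mindeg} and let $D$ be its movable part. Then $K_Y+D$ is negative on the covering family of ample curves in the surfaces $f^{-1}(C)$. This contradicts Lemma \ref{lem:movable}.

\ref{item:Z} Each component of $Z$ is the center of a divisor $F$ with discrepancy $a\leq1$. This is clear for curves, and it holds for singular points of threefolds by \cite{Amb99b}. Choose $X'$ so that it contains these divisors. The coefficient of $F$ in $E$ is $a-\operatorname{ord}_F\mathcal M\leq0$. Hence $a=\operatorname{ord}_F\mathcal M=1$ and $F$ is a divisor on $Y$. So every member of $|-K_Y|$ gives a member of $|-K_X|$ with order at least 1 along $F$.
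\end{proof}

If $-K_Y$ is big, the anticanonical model of $Y$ is a Gorenstein Fano threefold of genus $h^0(-K_Y)-2$. Taking $U=H^0(\mathcal I_Z(-K_X))$ we obtain our main tool.

\begin{cor}\label{cor:reduce}
Let $X$ be a pointless threefold with canonical Gorenstein singularities, and let $Z\subseteq X$ be a reduced curve or a singular closed point. If $m=h^0(\mathcal I_Z(-K_X))\geq5$, then $X$ is birational to a Gorenstein Fano threefold of genus $m-2$.
\end{cor}

\begin{lemma}\label{lem:veryample}
If $V$ is a pointless Gorenstein Fano threefold, then $g\geq5$ and $H$ is very ample.
\end{lemma}
\begin{proof}
If the base locus of $|H|$ is nonempty, it is geometrically a point or a smooth rational curve \cite[Theorem 0.5]{Shi89}, and so it has a $k$-point. Hence $|H|$ is free. It defines an embedding or a double cover of a threefold of minimal degree $g-1$; see \cite{SD74,PCS05}. In the second case $g\leq3$, by \eqref{eq:mindeg} and Lemma \ref{lem:movable}\ref{item:degree}.

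So if $g\leq4$ or $H$ is not very ample, then $V$ is a sextic in $\PP(1^4,3)$, a quartic in $\PP^4$, an intersection of type $(2,4)$ in $\PP(1^5,2)$, or an intersection of type $(2,3)$ in $\PP^5$. These have $k$-points by \ref{F:ci}.
\end{proof}

\section{Linear sections of homogeneous varieties}\label{sec:linear}

Consider the split homogeneous varieties
\begin{gather*}
\Sigma_6=\Gr(2,5)\subseteq\PP^9,\qquad \Sigma_7=\OGr_+(5,10)\subseteq\PP^{15},\\
\Sigma_8=\Gr(2,6)\subseteq\PP^{14},\qquad \Sigma_9=\LGr(3,6)\subseteq\PP^{13}.
\end{gather*}
Let $\varphi$ be an alternating 3-form on $k^7$ that lies in the open orbit of $\GL_7$. Let $\Sigma_{10}\subseteq\PP^{13}$ be the fivefold of planes $P\in\Gr(2,7)$ with $\varphi(P,P,\cdot)=0$. It is homogeneous under a group of type $G_2$. No transversality is assumed in this section.

\begin{lemma}\label{lem:quadratic}
Let $b$ be a nondegenerate symmetric bilinear form on a $k$-vector space of dimension $m+2$, and let $u_1,\dots,u_m$ be vectors. If $-\det b\cdot\det(b(u_i,u_j))$ is a square, possibly zero, then some nonzero isotropic vector is orthogonal to all the $u_i$.
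\end{lemma}
\begin{proof}
If the Gram determinant is nonzero, the orthogonal complement is a hyperbolic plane. Otherwise the complement is degenerate or has dimension at least 3.
\end{proof}

\begin{prop}\label{prop:linear}
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{item:six} Let $\lambda:k^8\to\bigwedge^2k^5$ be a linear map and $q$ a quadratic form on $k^8$. Then there is $x\neq0$ with $\lambda(x)\wedge\lambda(x)=0$ and $q(x)=0$.
\item\label{item:linear} For $7\leq g\leq10$, any $\dim\Sigma_g-3$ independent linear forms have a common zero in $\Sigma_g(k)$.
\end{enumerate}
\end{prop}
\begin{proof}
\ref{item:six} Choose a nonzero 2-form $\omega$ that annihilates the image of $\lambda$, and a vector $v\neq0$ in its kernel. The subspace $v\wedge k^5$ has codimension 5 in $\omega^\perp$. So its preimage under $\lambda$ has dimension at least 3, and $q$ is isotropic on it.

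\ref{item:linear} \emph{Genus 8.} The five forms span a space of 2-forms on $k^6$. The Pfaffian is a cubic on this space, so it vanishes at some $\omega\neq0$. Let $v\neq0$ lie in the kernel of $\omega$. Then $\omega$ vanishes on $\PP(v\wedge k^6)\cong\PP^4\subseteq\Sigma_8$, and the four remaining forms have a common zero there.

\emph{Genus 10.} The lines in $\Sigma_{10}$ are parametrized by a quadric $Q\subseteq\PP^6$. Those contained in a general hyperplane form the zero locus of a general section of a twisted Cayley bundle. Geometrically this is the flag threefold of degree 6 \cite{Ott90}, and its general hyperplane section is a del Pezzo surface. Let the hyperplane move in a general pencil through the first of our two hyperplanes. By \ref{F:HX} applied to the resulting family of surfaces, the first hyperplane contains a line of $\Sigma_{10}$ defined over $k$. This line meets the second hyperplane in a $k$-point.

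\emph{Genus 9.} For $0\neq v\in k^6$, let $U_v$ be the primitive part of $\bigwedge^2(v^\perp/v)$. It has dimension 5, and the wedge product defines a nondegenerate form $b_v$ on it. The square class $c$ of $\det b_v$ is independent of $v$, because $\operatorname{Sp}_6(k)$ is transitive on nonzero vectors. If $u\in U_v$ is nonzero and isotropic, then $v\wedge u$ is a point of $\Sigma_9$.

Our three linear forms pull back to $b_v(u_i(v),\cdot)$ for vectors $u_i(v)\in U_v$. The functions $b_v(u_i(v),u_j(v))$ are regular for $v\neq0$ and homogeneous of degree 2, so they are quadratic forms. Their determinant $f$ is a sextic. By \ref{F:ci} the equation $y^2=-cf(v)$ has a solution with $v\neq0$. We conclude by Lemma \ref{lem:quadratic}.

\emph{Genus 7.} Let $\mathbb S^\vee$ be the half-spin representation of linear forms on $\PP^{15}$. We recall some facts from \cite{Muk95,Kuz18}; the quadrics below are also used in \cite[\S5]{Pie22} to find points of degree 2. For $v\in k^{10}$, Clifford multiplication $\mathbb S^\vee\to\mathbb S$ defines a symmetric form $b_v(\kappa,\kappa')=\langle v\kappa,\kappa'\rangle$. If $v$ is nonzero and isotropic, then $b_v$ has rank 8, and its nondegenerate part has a determinant class $c$ independent of $v$. Multiplication by $v$ embeds the corresponding six-dimensional quadric in $\Sigma_7$. There is a quadratic map $\gamma:\mathbb S^\vee\to k^{10}$ with $\gamma(\kappa)\kappa=0$. If $\kappa\neq0$ and $\gamma(\kappa)=0$, then $\kappa$ is a pure spinor, annihilated by an isotropic subspace of dimension 5.

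Let $L\subseteq\mathbb S^\vee$ be the span of our seven forms. By Lemma \ref{lem:quadratic}, it suffices to find nonzero $\kappa\in L$ and $v\in k^{10}$ such that $v\kappa=0$ and $-c\det(b_v|_{L/k\kappa})$ is a square.

In a basis of $L$, the form $b_{\gamma(\kappa)}|_L$ is a symmetric $7\times7$ matrix of quadrics in $\kappa$ that annihilates $\kappa$. Its adjugate is therefore $f(\kappa)\kappa\kappa^t$ for a form $f$ of degree 10. Up to nonzero squares, $f(\kappa)$ is the determinant on $L/k\kappa$. Since $7+5>10$, the equation $y^2=-cf(\kappa)$ has a solution with $\kappa\neq0$. If $\gamma(\kappa)\neq0$, take $v=\gamma(\kappa)$.

If $\gamma(\kappa)=0$, let $v$ vary in the five-dimensional annihilator of $\kappa$. Then $\det(b_v|_{L/k\kappa})$ is a sextic in $v$. Since $5+3>6$, we conclude by \ref{F:ci} again.
\end{proof}

\section{Fano threefolds of genus at most 10}\label{sec:small}

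In this section we prove the following.

\begin{theorem}\label{thm:small}
No Gorenstein Fano threefold of genus $g\leq10$ is pointless.
\end{theorem}

Let $V$ be a counterexample of minimal genus $g$. By Lemma \ref{lem:veryample}, $g\geq5$ and $H$ is very ample. By minimality and Corollary \ref{cor:reduce},
\begin{equation}\label{eq:minimal}
h^0(\mathcal I_Z(H))\leq4\quad\text{for every reduced curve or singular closed point }Z\subseteq V.
\end{equation}

Let $\Omega$ be an algebraic closure of the function field of $|H|$, and let $T\subseteq V_\Omega$ be the generic hyperplane section. It is a K3 surface with Du Val singularities. Let $\pi:S\to T$ be its minimal resolution. We write $H$ also for the pullback of $H$ to $S$.

Since $H$ is very ample and $K_V+H$ is globally generated, the Noether--Lefschetz theorem of \cite{RS09} gives an isomorphism $\cl(V_\kb)\cong\cl(T)$. For $D\in\pic(S)$, let $D_V\in\cl(V_\kb)$ correspond to $\pi_*D$. The group $G=\gal(\Omega/k(|H|))$ acts on $\pic(S)$ and surjects onto $\gal(\kb/k)$. The map $D\mapsto D_V$ is equivariant.

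Let $\mathcal A$ be the set of $D\in\pic(S)$ with $h^0(D)\geq2$ and $h^0(H-D)\geq2$. The surface is \emph{Brill--Noether general} if $h^0(D)h^0(H-D)\leq g$ for all $D\in\mathcal A$.

\subsection{Brill--Noether special sections}
Assume that $\mathcal A\neq\emptyset$. Let $s$ be the maximum of $h^0(D)+h^0(H-D)$ on $\mathcal A$, and call $D$ \emph{extremal} if it attains $s$. The movable part of an extremal class is extremal. Let $\mathcal D$ be the set of movable extremal classes.

\begin{lemma}\label{lem:extremal}
Let $D\in\mathcal D$, $a=h^0(D)$ and $b=h^0(H-D)$. Write $H=D+D'+F$, where $D'$ and $F$ are the movable and fixed parts of $|H-D|$. Then
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{item:irr} $D$ is the class of an irreducible curve;
\item\label{item:num} $H\cdot F=0$, $D^2=2a-4$ and $D\cdot H=g-1+a-b$;
\item\label{item:lift} restriction identifies $H^0(V_\Omega,D_V)$ with $H^0(T,\pi_*D)$. In particular, $|D_V|$ is movable and $h^0(D_V)\geq a$.
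\end{enumerate}
\end{lemma}
\begin{proof}
\ref{item:irr} Otherwise $D=nE$ for an elliptic pencil $E$ and $n\geq2$ \cite{SD74}. Put $b_j=h^0(H-jE)$ and $e=E\cdot H\geq3$. We have $b_1>\dots>b_n\geq2$ and $2+b_1\leq s=n+1+b_n$. Hence $b_1=b_2+1$. So the movable part of $|H-E|$ is composed with $|E|$, and equals $(b_1-1)E$. Thus $b_1e\leq2g-2$, and $e<g-1$ because $b_1\geq3$. Riemann--Roch gives $b_1\geq g+1-e$. This is impossible, since
\[(g+1-e)e-(2g-2)=(e-2)(g-1-e)>0.\]

\ref{item:num} By \ref{item:irr}, $h^1(D)=h^1(D')=0$. By extremality $h^0(D+F)=h^0(D)$, and by definition $h^0(D'+F)=h^0(D')$. So Riemann--Roch gives
\[2D\cdot F+F^2\leq0,\qquad 2D'\cdot F+F^2\leq0.\]
The left sides add up to $2H\cdot F\geq0$, so both vanish. Therefore $\chi(D)=a$ and $\chi(H-D)=b$, which gives the formulas.

\ref{item:lift} For $L\in\pic(S)$, the sheaf $\pi_*\OO_S(L)$ has finite colength in $\OO_T(\pi_*L)$. So $H^1(S,L)=0$ implies $H^1(T,\pi_*L)=0$. Apply this to $L=D'+(m-1)H$ with $m\geq1$. As $F$ is $\pi$-exceptional, Serre duality gives $H^1(T,\pi_*D-mH)=0$.

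Since $T$ is generic, the reflexive sheaf $\OO(D_V)$ restricts to $\OO_T(\pi_*D)$. The group $H^1(V_\Omega,D_V-mH)$ vanishes for $m\gg0$, and hence for all $m\geq1$ by descending induction. Also $H^0(D_V-H)=0$, because $(D_V-H)\cdot H^2<0$. The claim follows.
\end{proof}

\begin{prop}\label{prop:BN}
The surface $S$ is Brill--Noether general.
\end{prop}
\begin{proof}
Suppose that some $D_0\in\mathcal A$ has $a_0b_0\geq g+1$, where $a_0=h^0(D_0)$ and $b_0=h^0(H-D_0)$. Then some extremal class has the same property. Indeed, if $D_0$ is not extremal, the product for an extremal class is at least $2(s-2)\geq2(a_0+b_0-1)\geq4\sqrt{g+1}-2\geq g+1$, as $g\leq10$.

So we can choose $D\in\mathcal D$ with $2\leq a\leq b$ and $ab\geq g+1$. Put $d=D\cdot H=g-1+a-b$. Let $D_1=D,\dots,D_N$ be its $G$-orbit and let $B=\sum D_i$.

Let $C,C'$ be distinct nef classes with the same square and the same degree. Then $(C-C')^2<0$ by the Hodge index theorem. If $(C-C')^2=-2$, we may assume that $C-C'$ is effective, and then $C\cdot(C-C')=-1$ contradicts nefness. Hence
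\begin{equation}\label{eq:pair}
C\cdot C'\geq C^2+2.
\end{equation}
Together with the Hodge index theorem, this gives
\begin{equation}\label{eq:hodge}
N^2(2a-2)-2N\leq B^2\leq\frac{N^2d^2}{2g-2}.
\end{equation}
The system $|B_V|$ is movable and defined over $k$. So $Nd\geq2g-2$ by Lemma \ref{lem:movable}, and
\begin{equation}\label{eq:orbit}
2a-2-\frac{d^2}{2g-2}\leq\frac2N\leq\frac d{g-1}.
\end{equation}
In particular $d(d+2)\geq4(a-1)(g-1)$. Since $d\leq g-1\leq9$, we get $a\leq3$. For $a=2$ we have $d\leq(g+1)/2$. For $a=3$ we have either $d=g-1$ and $g\leq8$, or $d\leq g-2$. The remaining possibilities are these:
\[
\begin{array}{c|ccccc}
g&7&7&8&9&10\\ \hline
(a,b)&(2,4)&(3,3)&(3,3)&(2,5)&(3,4)\\
d&4&6&7&5&8\\
N&3&2&2,3,4&4&3,4
\end{array}
\]

\emph{The case $g=9$.} Here $s=7$, and $B^2=24$ by \eqref{eq:hodge} and parity. The class $E=B-H$ has square 0 and degree 4. So $h^0(E)\geq2$ and $h^0(H-E)\geq6$, which contradicts $s=7$.

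\emph{The case $g=10$.} Again $s=7$. If $N=4$, then $B^2=56$, and $2H-B$ has square 0 and degree 4. This contradicts $s=7$ as before. If $N=3$, then $30\leq B^2=3B\cdot D\leq32$, so $B^2=30$. The class $E=B-H$ has square 0 and degree 6. Hence $h^0(E)\geq2$ and $h^0(H-E)\geq5$, so $E$ is extremal. Its movable part is a $G$-invariant element of $\mathcal D$ of degree at most 6. This contradicts Lemmas \ref{lem:extremal}\ref{item:lift} and \ref{lem:movable}\ref{item:degree}.

\emph{The cases $(a,b)=(3,3)$.} Let $D'$ be as in Lemma \ref{lem:extremal}. It has square 2 and degree $d$. A conjugate $D_i$ different from $D$ and $D'$ would have degree at least $D_i\cdot(D+D')\geq8$ by \eqref{eq:pair}. So $N=2$ and $H\sim D_{1,V}+D_{2,V}$.

Choose conjugate members $B_i\in|D_{i,V}|$. They have no common component, since $(V,B_1+B_2)$ is log canonical. They meet on $T$, because $D_1\cdot D_2>0$. So $B_1\cap B_2$ contains a curve $Z$ defined over $k$. The systems $B_1+|D_{2,V}|$ and $B_2+|D_{1,V}|$ have only the member $B_1+B_2$ in common. They give at least $3+3-1=5$ independent sections of $\mathcal I_Z(H)$, which contradicts \eqref{eq:minimal}.

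\emph{The case $g=7$, $a=2$.} Equality holds in \eqref{eq:hodge}, so $B=H$. The $D_i$ are then orthogonal to the $\pi$-exceptional curves, and the $|D_{i,V}|$ are three distinct pencils. Products of their sections span a subspace of $H^0(V,H)$ of dimension at least 5. By \eqref{eq:minimal}, the base loci of the pencils are finite sets of smooth points. Hence they are empty.

We obtain a finite morphism $\phi:V\to R_{k'/k}\PP^1$, where $k'$ is the cubic field of definition of $D_{1,V}$. Since $\phi^*\OO(1,1,1)=H$ and $H^3=12$, it is a double cover. By adjunction its branch divisor has tridegree $(2,2,2)$. So the fiber over the point defined by $0\neq u\in k'^2\cong k^6$ is $y^2=f(u)$ for a sextic form $f$. By \ref{F:ci}, $V(k)\neq\emptyset$, a contradiction.
\end{proof}

\subsection{Brill--Noether general sections}
Brill--Noether generality is an open condition \cite{Muk02,GLT15}. So from now on we let $T$ be a Brill--Noether general hyperplane section with Du Val singularities that is defined over $k$. If $g=5$, then $T$ is an intersection of three quadrics \cite{SD74}. Hence so is $V$, and $V(k)\neq\emptyset$ by \ref{F:ci}. For $6\leq g\leq10$ we use the following result.

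\begin{theorem}[{Mukai \cite{Muk02}; see also \cite{GLT15}}]\label{thm:mukai}
Let $T\subseteq\PP^g_\kb$ be the projective model of a Brill--Noether general K3 surface of genus $g$. If $7\leq g\leq10$, then $T$ is a linear section of $\Sigma_g$ of the expected dimension. If $g=6$, then $T$ is either a complete intersection of three hyperplanes and a quadric in $\Sigma_6$, or a quadric section, missing the vertex, of the cone over a two-dimensional linear section of $\Sigma_6$.
\end{theorem}

We call the resulting finite map $\psi:T_\kb\to\Sigma_g$ a \emph{model} of $T$. Put $\Sigma=\Sigma_g\subseteq\PP^r$. In all cases, Koszul complexes give a resolution of $\psi_*\OO_T$ of length $\dim\Sigma-2$ by sums of sheaves $\OO_\Sigma(-l)$ with $l\geq0$. Let $\mathcal N$ be the normal bundle of $\Sigma$, and define $\widehat{\mathcal T}$ by
\begin{equation}\label{eq:normal}
0\to\widehat{\mathcal T}\to\OO_\Sigma(1)^{r+1}\to\mathcal N\to0.
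\end{equation}
It is the extension of the tangent bundle $\mathcal T$ by $\OO_\Sigma$ with class $c_1(\OO_\Sigma(1))$.

\begin{lemma}\label{lem:bott}
We have $H^i(\Sigma,\widehat{\mathcal T}(-l))=0$ for $l\geq1$ and $i<\dim\Sigma$.
\end{lemma}
\begin{proof}
Let $\iota$ be the Fano index of $\Sigma$. We first show that for $l\geq 1$ the only cohomology of $\mathcal T(-l)$ below the top degree is $H^{\dim\Sigma-1}(\mathcal T(-\iota))=H^1(\Omega_\Sigma)^\vee$.

For $g\leq9$ the bundle $\mathcal T$ is irreducible. By Bott's theorem, $\mathcal T(-l)$ is acyclic for $1\leq l\leq\iota+1$ with $l\neq\iota$, and has only top cohomology for $l>\iota+1$.

For $g=10$ we have $\iota=3$ and the contact sequence $0\to\mathcal C\to\mathcal T\to\OO(1)\to0$. The highest weight of $\mathcal C(-l)$, shifted by $\rho$, takes the values $4,-l,4-l,4-2l,4-3l,8-3l$ on the positive coroots. So the only cohomology below the top degree is $H^1(\mathcal C(-1))$ and $H^4(\mathcal C(-3))$, both of dimension 1. The first is killed by $H^0(\OO_\Sigma)$, because the contact sequence does not split.

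Finally, the connecting map $H^{\dim\Sigma-1}(\mathcal T\otimes\omega_\Sigma)\to H^{\dim\Sigma}(\omega_\Sigma)$ is dual to $c_1:H^0(\OO_\Sigma)\to H^1(\Omega_\Sigma)$. So it is an isomorphism, and the lemma follows.
\end{proof}

Let $C\subseteq T$ be a smooth hyperplane section. The resolution of $\psi_*\OO_T$ now gives
\begin{equation}\label{eq:vanishing}
H^1(T,\psi^*\widehat{\mathcal T}(-l))=0,\qquad H^0(C,\psi^*\widehat{\mathcal T}(-l))=0\qquad(l\geq1).
\end{equation}
Let $A$ be the homogeneous coordinate ring of $\Sigma$. Let $R_V$, $R_T$ and $R_C$ be the section rings of $H$. Each is the quotient of the previous one by a linear form. We view a model as a graded homomorphism $A\to R_T$.

\begin{lemma}\label{lem:descent}
The surface $T$ has a model over $k$, for a suitable choice of $\varphi$ if $g=10$.
\end{lemma}
\begin{proof}
\emph{Odd genus.} For $g=7,9$, the embedding of $C$ as a linear section of $\Sigma$ is unique up to automorphisms of $\Sigma$ \cite{Muk95,Muk10}. If two distinct homomorphisms $A\to R_T$ agree in $R_C$, the leading term of their difference along $C$ is a nonzero derivation $A\to R_C$ of negative degree. This is excluded by \eqref{eq:vanishing}. So the models form one orbit under the group of graded automorphisms of $A$. This group is connected, and \ref{F:cd} applies.

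\emph{Even genus.} Let $n=g/2+2$, so that $\Sigma\subseteq\Gr(2,n)$. We work over $\kb$ on the minimal resolution $S$ of $T$. Let $\mathcal E$ be the pullback under a model of the dual tautological bundle. By Bott's theorem and the Koszul resolution, $H^0(\mathcal E)=(\kb^n)^\vee$ and $\chi(\mathcal E)=n$.

We claim that the image of $H^0(\mathcal E)$ in a torsion free quotient of $\mathcal E$ of rank 1 has dimension at least 3. Otherwise $n-2$ independent sections lie in a subsheaf of rank 1. Then $\psi(T)\subseteq\PP(P\wedge\kb^n)\cong\PP^g$, where the plane $P$ is their common kernel. This space meets $\Gr(2,n)$ in dimension $n-1$. For $g=6,8$ this contradicts the dimension of the linear sections in Theorem \ref{thm:mukai}. For $g=10$ the space is the span of $T$, so $\varphi(P,\cdot,\cdot)=0$, which is absurd.

Let $\mathcal E'$ come from another model. Riemann--Roch gives $\chi(\mathcal E,\mathcal E')=2$. So, up to exchanging the two bundles, there is a nonzero map $\mathcal E\to\mathcal E'$. Suppose that it has rank 1, and let $\OO_S(M)$ be the saturation of its image. By the claim, $h^0(M)\geq3$ and $h^0(H-M)\geq3$. Their sum is at least $n$, so their product exceeds $g$. This contradicts Brill--Noether generality. Hence the map has rank 2, and it is an isomorphism because the determinants agree.

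Thus the maps to $\Gr(2,n)$ obtained from models form one $\GL_n$-orbit. By \ref{F:cd}, one of them is defined over $k$. For $g=10$, the 3-forms $\varphi$ with $\varphi(P,P,\cdot)=0$ for all $P\in T$ form a $k$-vector space. Those that give a model form a nonempty open subset, which has a $k$-point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
It remains to treat $6\leq g\leq10$. Write $R_T=R_V/(x)$, and let $A\to R_T$ be a model over $k$. Suppose that it has been lifted to $R_V/(x^l)$. Lift the images of the linear forms to $R_V/(x^{l+1})$. The equations of $\Sigma$ then define a section of $\psi^*\mathcal N(-l)$. By \eqref{eq:normal} and \eqref{eq:vanishing}, we can modify the lifts so that this section vanishes. We obtain a graded homomorphism $A\to R_V$.

Let $g\geq7$. If $A\to R_V$ is not surjective in degree 1, it factors through $R_T$. Then $R_V=R_T[x]$, and $V$ is a cone over a K3 surface, which is not canonical. So it is surjective. Let $A'$ be the quotient of $A$ by the linear forms in the kernel. The surjection $A'\to R_V$ is an isomorphism modulo $x$, and $x$ is not a zero divisor in $R_V$. So it is an isomorphism by Nakayama's lemma. Hence $V$ is a linear section of $\Sigma_g$, and it has a $k$-point by Proposition \ref{prop:linear}\ref{item:linear}.

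Let $g=6$. The ideal of $T$ is generated by the five Pl\"ucker quadrics and one further quadric. The Pl\"ucker quadrics lift through $A\to R_V$, so the ideal of $V\subseteq\PP^7$ has the same form. Hence $V$ has a $k$-point by Proposition \ref{prop:linear}\ref{item:six}. In both cases we have a contradiction.
\end{proof}

\section{Fano threefolds of large genus}\label{sec:large}

Theorem \ref{thm:small} and Corollary \ref{cor:reduce} have the following consequence. If $X$ is a pointless threefold with canonical Gorenstein singularities and $Z\subseteq X$ is a reduced curve, then
\begin{equation}\label{eq:gap}
h^0(\mathcal I_Z(-K_X))\notin\{5,\dots,12\}.
\end{equation}

\subsection{Gorenstein case}
A terminal Gorenstein Fano threefold has unobstructed deformations and is smoothable \cite{Nam97}. So it has a projective smoothing over $k[[t]]$. Specialization identifies the geometric Picard groups of the two fibers \cite{JR11}. In the next statement $V$ need not be $\QQ$-factorial.

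\begin{prop}\label{prop:rankone}
No terminal Gorenstein Fano threefold $V$ of Picard rank 1 is pointless.
\end{prop}
\begin{proof}
Suppose that $V$ is pointless. Then $g\geq11$. If $H$ were divisible in $\pic(V_\kb)$, an effective fundamental divisor would contradict Lemma \ref{lem:klt}. So $V_\kb$ has index 1.

Let $V'$ be the generic fiber of a smoothing, considered over $L=\bigcup_nk((t^{1/n}))$. The fields $L$ and $k$ have the same absolute Galois group. So $L$ has trivial Brauer group and $V'$ has Picard rank 1.

If $V'$ has geometric Picard rank 1, then $g=12$ \cite{IP99}. Its Hilbert scheme of conics is a Severi--Brauer surface \cite[Proposition B.4.1]{KPS18}. As in \cite[\S9.1]{Pie22}, it follows that $V'$ contains a smooth conic over $L$ and has an $L$-point. This point specializes to a $k$-point of $V$, a contradiction.

Otherwise, by \cite[Theorem 1.2]{Pro13}, $V'$ belongs geometrically to one of four families:
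\[
\begin{array}{l|cc}
&N&a\\ \hline
\text{intersection of three divisors of bidegree $(1,1)$ in $\PP^3\times\PP^3$}&2&4\\
\text{divisor of multidegree $(1,1,1,1)$ in $(\PP^1)^4$}&4&2\\
\text{blow-up of a quadric along a twisted quartic}&2&5\\
\text{intersection of type $(0,1,1),(1,0,1),(1,1,0)$ in $(\PP^2)^3$}&3&3
\end{array}
\]
In each case the nef cone is generated by $N$ independent classes with $a$ sections each, and their sum is $-K_{V'}$. The Galois group permutes them transitively. Let $D_1,\dots,D_N\in\pic(V_\kb)$ be their specializations.

By semicontinuity $h^0(D_i)\geq2$. Each $|D_i|$ is movable, by Lemma \ref{lem:movable}\ref{item:nofixed} applied to the span of the products of their sections. So an extremal ray on which $D_i$ is negative would define a small $K$-negative contraction. There is no such contraction on a terminal Gorenstein threefold \cite{Ben85}. Hence $D_i$ is nef, and $h^0(D_i)=\chi(D_i)=a$.

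Choose conjugate members $B_i\in|D_i|$ with equations $s_i$. The pair $(V,\sum B_i)$ is log canonical by Lemma \ref{lem:klt}. As the $B_i$ are Cartier, $V$ is smooth and $\sum B_i$ has normal crossings at the generic point of any curve contained in two of them. So the products $\prod_{j\neq i}s_j$ define a generically reduced curve $Z$, with Hilbert--Burch resolution
\[0\to\OO_{V_\kb}^{N-1}\to\bigoplus_{i=1}^N\OO_{V_\kb}(D_i)\to\mathcal I_Z(H)\to0.\]
Thus $Z$ is Cohen--Macaulay, hence reduced, and
\[h^0(\mathcal I_Z(H))=N(a-1)+1\in\{5,7,9\}.\]
This contradicts \eqref{eq:gap}.
\end{proof}

\subsection{Non-Gorenstein case}
Let $X$ be a terminal Fano threefold and put $g=h^0(-K_X)-2$. The orbifold Riemann--Roch formula \cite{Rei87} gives
\begin{equation}\label{eq:RR}
(-K_X)^3=2g-2+\sum\frac{b(r-b)}r,\qquad -K_X\cdot c_2(X)=24-\sum\Bigl(r-\frac1r\Bigr),
\end{equation}
where the sums run over the points $\frac1r(1,-1,b)$ of the basket.

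\begin{lemma}\label{lem:halfpoints}
Let $X$ be a pointless non-Gorenstein terminal Fano threefold with $g\geq11$. Then $g\leq16$, and $X_\kb$ has at most nine non-Gorenstein points, all of type $\frac12(1,1,1)$.
\end{lemma}
\begin{proof}
Let $F$ be a geometrically irreducible divisor over $X$. By Lemma \ref{lem:klt}, its log discrepancy is at least the pseudoeffective threshold of $-K_X$ along $F$. So it exceeds the expected order of vanishing $S_X(F)$. By Zhuang's criterion \cite{Zhu21}, $X_\kb$ is K-polystable.

Let $x$ be a point of index $r\geq2$ and $\tilde x$ its index one cover. By \cite{Liu18} and the finite degree formula \cite{XZ21}, the normalized volumes satisfy
\[20<(-K_X)^3\leq\frac{64}{27}\nvol(x)=\frac{64}{27r}\nvol(\tilde x).\]
A singular threefold point has normalized volume at most 16 \cite{LX19}. So $\tilde x$ is smooth, $(-K_X)^3\leq64/r$ and $r\leq3$. In particular $g\leq16$.

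Suppose that $r=3$, and let $m$ be the size of the Galois orbit of $x$. If $(-K_X)^3>9m$, counting sections gives an effective $\Delta\sim_\QQ-cK_X$ with $c<1$ that has multiplicity at least 3 on the covers of these $m$ points. This contradicts Lemma \ref{lem:klt}. So $m\geq3$, and \eqref{eq:RR} gives $(-K_X)^3\geq22>64/3$, a contradiction. Hence all non-Gorenstein points are of type $\frac12(1,1,1)$. Let $N$ be their number.

A K-polystable complex Fano variety is K\"ahler--Einstein \cite{LXZ22}. So it satisfies the Miyaoka--Yau inequality \cite{DGP24,GKP22}, which in dimension 3 reads $3(-K_X)^3\leq8(-K_X\cdot c_2(X))$. By the Lefschetz principle this applies to $X_\kb$. With \eqref{eq:RR} we get $3(20+N/2)\leq8(24-3N/2)$, so $N\leq9$.
\end{proof}

\begin{prop}\label{prop:large}
No terminal $\QQ$-factorial Fano threefold $X$ of Picard rank 1 with $g\geq11$ is pointless.
\end{prop}
\begin{proof}
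Suppose that $X$ is pointless. It is not Gorenstein by Proposition \ref{prop:rankone}, so Lemma \ref{lem:halfpoints} applies. Let $\sigma:Y\to X$ be the blow-up of the $N\leq9$ non-Gorenstein points, and put $H=-K_Y$. Then $Y$ is terminal and Gorenstein, $H^3=2g-2$, and $W=H^0(Y,H)$ has dimension $g+2$. The exceptional divisors are disjoint planes in the smooth locus of $Y_\kb$. They have normal bundle $\OO(-2)$, and $H$ restricts to $\OO(1)$ on them.

Fix a Galois orbit $E$ of $m$ such planes, so that $E\cong\PP^2_{k'}$ with $[k':k]=m$. Let $Q\subseteq H^0(E,\OO(1))$ be the $k'$-span of the image of $W$, and let $q=\dim_{k'}Q\leq3$. The kernel $W_0$ of $W\to Q$ has dimension at most 1, by Lemma \ref{lem:movable}\ref{item:nofixed}. Hence
\begin{equation}\label{eq:qm}
12\leq g+1\leq qm.
\end{equation}
In particular $q\geq2$.

\emph{Step 1: $q=3$.} Suppose that $q=2$. For a nonzero $k'$-linear form $\lambda:Q\to k'$, let $W_\lambda$ be the kernel of $W\to Q\to k'$. Then $W_\lambda=H^0(\mathcal I_Z(H))$, where $Z\subseteq E$ is the line defined by $\ker\lambda$. Also $\dim W_\lambda\geq g+2-m$.

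If $(g,m)\neq(11,9)$, this bound is at least 5. For independent $\lambda,\lambda'$ we have $W_\lambda\cap W_{\lambda'}=W_0$, so $\dim W_\lambda+\dim W_{\lambda'}\leq g+3\leq19$. Thus one of the two spaces contradicts \eqref{eq:gap}.

If $(g,m)=(11,9)$, then $\dim_kQ=18>13=\dim W$. So some nonzero $k$-linear form on $Q$ vanishes on the image of $W$. Write it as $\operatorname{Tr}_{k'/k}\circ\lambda$. Then $W\to k'$ is neither zero nor surjective. Hence $5\leq\dim W_\lambda\leq12$, which again contradicts \eqref{eq:gap}.

\emph{Step 2: there is one orbit, and $N\geq5$.} By \eqref{eq:qm}, $m\geq4$. If $m=4$, then $g=11$. A $k'$-line $Z\subseteq E$ then imposes between 2 and 8 conditions on $W$, which contradicts \eqref{eq:gap}. So every orbit has at least 5 elements. As $N\leq9$, there is only one. In particular $Y$ has Picard rank 2.

\emph{Step 3: the anticanonical model of $Y$ is terminal.} By Step 1, the base locus of $|H|$ is disjoint from $E$. Curves disjoint from $E$ have positive degree, since $H=-\sigma^*K_X-\frac12E$. So $H$ is nef and big. Let $Y\to V$ be the anticanonical model.

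Let $F\neq E$ be a prime divisor on $Y$. Write $F\sim_\QQ-x\sigma^*K_X-yE$ with $x>0$. The pair $(X,\frac1x\sigma_*F)$ is log canonical by Lemma \ref{lem:klt}, so $y\leq\frac32x$. Therefore
\[H^2\cdot F=x\Bigl(2g-2+\frac N2\Bigr)-yN\geq x(2g-2-N)>0.\]
Also $H^2\cdot E=N>0$. So $Y\to V$ contracts no divisor, and $V$ is terminal.

\emph{Step 4.} If $Y\to V$ is not an isomorphism, then $V$ has Picard rank 1, which contradicts Proposition \ref{prop:rankone}. Otherwise $Y$ is a terminal Gorenstein Fano threefold of geometric Picard rank at least $N+1\geq6$. By \cite{MM81}, its smoothing is geometrically the product of $\PP^1$ and a del Pezzo surface. Such a product contains no surface isomorphic to $\PP^2$. But the exceptional planes deform to the smoothing, because $H^1(\PP^2,\OO(-2))=0$. This is a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
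Suppose that $X$ is pointless. Let $Y$ be given by Proposition \ref{prop:model} for $U=H^0(X,-K_X)$. A Minimal Model Program for $Y$ ends with a terminal $\QQ$-factorial Fano threefold $X'$ of Picard rank 1, and $h^0(-K_{X'})\geq h^0(-K_Y)\geq5$. By Proposition \ref{prop:large}, $h^0(-K_{X'})\leq12$. Proposition \ref{prop:model} applied to $X'$ then gives a pointless Gorenstein Fano threefold of genus at most 10. This contradicts Theorem \ref{thm:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gorenstein}]
A counterexample has $h^0(-K)\geq7$ by Lemma \ref{lem:veryample}. This contradicts Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mukai}]
By \cite{Amb99a}, if $n>3$ then $|H|$ is nonempty and its general member is log terminal. As $k$ is infinite, induction and adjunction give a Gorenstein Fano threefold in $X$ that is defined over $k$. Theorem \ref{thm:gorenstein} applies.
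\end{proof}

\begin{lemma}\label{lem:pencil}
No log terminal Fano threefold $X$ with $h^0(-K_X)=2$ is pointless.
\end{lemma}
\begin{proof}
Otherwise $|-K_X|$ is movable. Its base scheme $C$ has dimension at most 1, and there is an exact sequence
\[0\to\OO_X(2K_X)\to\OO_X(K_X)^2\to\mathcal I_C\to0.\]
By Kawamata--Viehweg vanishing and Serre duality, the first two sheaves have cohomology only in degree 3, where the induced map is an isomorphism. So $\mathcal I_C$ is acyclic. Hence $H^0(\OO_C)=k$ and $H^1(\OO_C)=0$.

Thus the reduction of $C_\kb$ is a point or a connected union of smooth rational curves. In the second case, the incidence graph of its components and singular points is a tree. So the Galois group fixes a point of $C$ or preserves a component. In both cases $C(k)\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:remaining}]
A Minimal Model Program gives a pointless terminal $\QQ$-factorial Fano threefold $X$ of Picard rank 1. It is not Gorenstein by Theorem \ref{thm:gorenstein}. By Theorem \ref{thm:main} and Lemma \ref{lem:pencil}, $h^0(-K_X)\in\{0,1,3,4\}$. In the last two cases apply Proposition \ref{prop:model} to $U=H^0(X,-K_X)$. The divisor $-K_Y$ is not big, by Theorem \ref{thm:gorenstein}. So $|-K_Y|$ defines a fibration in curves of genus 1.
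\end{proof}

\end{document}
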